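\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assump}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\bm}{{\boldsymbol m}}
\newcommand{\fa}{\mathfrak{a}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}

\title{On the largest singular values of words in Ginibre matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We multiply $k=o(N)$ real or complex $N\times N$ Ginibre matrices in the order prescribed by a word, so that one matrix may be used many times. Let $L$ be the length of the longest subword that occurs twice. For words that are not almost periodic, we prove that the largest singular values converge to the GOE or GUE Airy process when $L=o((N/k)^{2/3})$, and that this convergence can fail when $L$ has order $(N/k)^{2/3}$. In particular, edge universality holds for all such words of length $o(N^{2/5})$, and this range is optimal.
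\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main results}
Let $X_1,X_2,\dots$ be independent $N\times N$ Ginibre matrices. A word $w=w_1\cdots w_k$ in the positive integers defines a product
\[
Y=X_{w_1}X_{w_2}\cdots X_{w_k}.
\]
If the letters are distinct and $k=o(N)$, the largest singular values of $Y$ have Tracy--Widom fluctuations. Repeated letters make the factors dependent. This is the situation in a linear system that switches between a few modes, or in a deep linear network with shared weights. We ask how much repetition the Tracy--Widom law tolerates.

Our first result, Theorem \ref{thm:main}, answers this in terms of the length $L$ of the longest repeated subword. We assume $L\le(1-\theta)k$ for a fixed $\theta>0$, which excludes only words that are periodic apart from short end pieces. If
\[
L=o\big((N/k)^{2/3}\big),
\]
then the largest singular values converge to the Airy process of the corresponding symmetry class. The centering and scaling are those of a product of independent factors, and the size of the alphabet plays no role. The condition is automatic for $k=o(N^{2/5})$. For typical words in two letters it holds up to $k=o(N/(\log N)^{3/2})$.

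Our second result, Theorem \ref{thm:opt}, shows that the threshold is sharp. Throughout the range $N^{2/5}\lesssim k\ll N$ there are words with $L\asymp(N/k)^{2/3}$ for which no recentering leads to the Airy process. For example, $X_1^aX_2X_1^a$ has Airy statistics if $a=o(N^{2/5})$, and does not if $a\asymp N^{2/5}$.

\subsection{History and related results}
For $k=1$ the matrix $YY^*$ is a Wishart matrix, and its edge statistics are classical \cite{Fo,Jo,Sos02}. Products of independent complex Ginibre matrices are determinantal. Using this structure, Liu, Wang and Zhang \cite{LWZ} obtained the Airy limit for fixed $k$. Akemann, Burda and Kieburg \cite{ABK} and Liu, Wang and Wang \cite{LWW} showed that it persists for $k=o(N)$ and changes at $k\asymp N$. The Airy limit for $k=o(N)$ independent real factors was proved recently by Liu and Zou \cite{LZ} with the method of high moments.

Less is known when letters repeat. For fixed $k$, the limiting distribution of the squared singular values is the Fuss--Catalan law, as for independent factors; see \cite{AGT} for powers and \cite{DP} for general words. Seleznova and D\"ornemann \cite{SD} studied the Frobenius norm of growing powers. The closest result to ours is in \cite{LZ}, where the present model is called the word-product model and the GOE Airy limit is extended to arbitrary words of slowly growing length. Theorems \ref{thm:main} and \ref{thm:opt} determine the optimal range in terms of $k$ and $L$, in both symmetry classes, for words that are not almost periodic. The Airy limit for independent factors is the case $L=0$. Our proof uses it only for $k=1$.

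\subsection{About the proofs}
The threshold can be guessed from the trace. A pair of equal subwords contributes at least one to the variance of $\Tr YY^*$, and there can be order $k^2L$ such pairs. The whole spectrum is then dilated by a random factor that deviates from one by about $k\sqrt L/N$. This competes with the relative Tracy--Widom scale $(k/N)^{2/3}$ when $L\asymp(N/k)^{2/3}$.

We compare $w$ with a word whose letters are distinct. The usual moment method \cite{Sos99,LZ} would require powers of $YY^*$ of order $(N/k)^{2/3}$. Such moments are sensitive to the rare event that a frequently used matrix has an outlying eigenvalue, and our estimates do not reach them. We work instead with polynomials of degree about $(N/k)^{1/3}$. They are the Faber polynomials of a conformal map associated with the Fuss--Catalan law. Their cumulants have an expansion into ribbon graphs without leaves, with nonnegative weights. They play the role that Chebyshev polynomials play in the work of Feldheim and Sodin \cite{FS,Sod}.

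The reduction of a ribbon graph by removing trees and contracting paths is standard \cite{Ok,CMS}. For independent products it was carried out in \cite{LZ}, where the tree weights \eqref{eq:forest} below also appear. Repeated letters create additional edges, which join different positions of the word. Our main estimate, Lemma \ref{lem:scheme}, shows that each independent cycle of these edges costs a factor $L(k/N)^{2/3}$, with enough uniformity in the genus to sum the expansion.

\subsection{Notation}
We write $[p]=\{1,\dots,p\}$ and denote joint cumulants by $\kappa(\cdot,\dots,\cdot)$. The coefficient of $u^m$ in a power series $F$ is $[u^m]F$. Positive constants $c,C$ may change from line to line. They may depend on fixed parameters, such as $\theta$ and the order of a cumulant, but never on $N$, $k$ or $w$. The relations $\lesssim$ and $\asymp$ hold up to such constants. We use the convention $0^0=1$.

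\section{Model and Main Results}

\begin{defn}
Let $X_1,X_2,\dots$ be independent $N\times N$ matrices whose entries are i.i.d.\ centered Gaussian variables of variance $1/N$, either real $(\beta=1)$ or circular complex $(\beta=2)$. For a deterministic word $w=w_1\cdots w_k$, which may depend on $N$, set
\[
Y=X_{w_1}\cdots X_{w_k},\qquad A=YY^*,\qquad \lambda_k=\frac{(k+1)^{k+1}}{k^k},\qquad Q=\frac{(2(k+1))^{1/3}N^{2/3}}{k}.
\]
Let $z_1\ge\dots\ge z_N$ be the eigenvalues of $Z=A/\lambda_k$, and put $\xi_i=Q(z_i-1)$.
\end{defn}

\begin{defn}
For a nonempty interval $I\subset[k]$, let $w_I$ be the corresponding subword. We denote by $L=L(w)$ the largest $|I|$ such that $w_I=w_J$ for some interval $J\ne I$; the intervals may overlap. If all letters are distinct, then $L=0$. We denote by $R(w)$ the number of ordered pairs $(I,J)$ with $w_I=w_J$.
\end{defn}

\begin{assump}\label{ass}
We have $k=o(N)$, and $L\le(1-\theta)k$ for a fixed $\theta>0$.
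\end{assump}

Thus $Q\asymp(N/k)^{2/3}\to\infty$. If $L>(1-\theta)k$, then a subword of length greater than $(1-\theta)k$ has a period smaller than $\theta k$. These are the almost periodic words that we exclude.

\subsection{Universality at the soft edge}
Let $\fa_1>\fa_2>\cdots$ be the Airy$_\beta$ process, that is, the soft edge limit of the GOE for $\beta=1$ and of the GUE for $\beta=2$. For $k=1$ and every fixed $j$, the vector $(\xi_1,\dots,\xi_j)$ converges in distribution to $(\fa_1,\dots,\fa_j)$ \cite{Fo,Jo,Sos02}.

\begin{thm}[Edge universality]\label{thm:main}
Let $\beta\in\{1,2\}$. Suppose that Assumption \ref{ass} holds and that $L=o((N/k)^{2/3})$. Then, for every fixed $j$,
\[
(\xi_1,\dots,\xi_j)\longrightarrow(\fa_1,\dots,\fa_j)
\]
in distribution. In particular, $Q(\|Y\|^2/\lambda_k-1)$ converges to the Tracy--Widom law of index $\beta$.
\end{thm}

\subsubsection{Examples}
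\begin{itemize}
\item[(i)] Since $L\le k$, the theorem covers every word of length $o(N^{2/5})$ that satisfies Assumption \ref{ass}. This includes $X_1^aX_2^b$ and $X_1^aX_2X_1^b$ with $a\asymp b=o(N^{2/5})$.
\item[(ii)] In a uniformly chosen word over at least two letters, two given distinct intervals of length $n$ carry the same subword with probability at most $2^{-n}$. Hence all but a fraction $1/k$ of these words have $L\le3\log_2k$. The theorem applies to them if $k\to\infty$ and $k=o(N/(\log N)^{3/2})$.
\item[(iii)] The palindromic product $X_1\cdots X_nX_n\cdots X_1$, one of the models listed in \cite{LZ}, has $L=1$. It therefore has Airy statistics in the whole range $n=o(N)$.
\end{itemize}

\subsection{Optimality of the threshold}

\begin{thm}[Failure at the threshold]\label{thm:opt}
Let $\beta\in\{1,2\}$. Suppose that Assumption \ref{ass} holds, that $L\lesssim(N/k)^{2/3}$, and that $R(w)\gtrsim k^2(N/k)^{2/3}$. Then there is no real sequence $\alpha_N$ such that $(\xi_1-\alpha_N,\dots,\xi_j-\alpha_N)$ converges in distribution to $(\fa_1,\dots,\fa_j)$ for every $j$.
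\end{thm}

For an example, take $J\ge2$ and
\[
Y=X_1^LX_2X_1^LX_3\cdots X_1^LX_JX_1^L .
\]
Here $k=J(L+1)-1$ and the longest repeat has length $L\le k/2$. Counting the subwords $1^n$ with $n\le\lceil L/2\rceil$ gives $R(w)\gtrsim k^2L$. So Theorem \ref{thm:main} applies when $L\ll(N/k)^{2/3}$, and Theorem \ref{thm:opt} applies when $L\asymp(N/k)^{2/3}$.

\begin{rem}
We do not identify the limit at the threshold. The heuristic in the introduction suggests an Airy process with an independent Gaussian shift, but this is not proved here. Nor do we treat almost periodic words, such as growing powers of one matrix. For them the bound $1/\theta$ used in Section \ref{sec:chains} is not available.
\end{rem}

\subsection{Organization of the proof}
Section \ref{sec:prelim} introduces the test polynomials and states the two technical inputs, Propositions \ref{prop:exp} and \ref{prop:ind}. Section \ref{sec:proofs} derives both theorems from them. The propositions are proved in Sections \ref{sec:exp} and \ref{sec:ind}. Appendix \ref{app} contains the proofs of two deterministic lemmas. Assumption \ref{ass} is in force from now on.

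\section{Preliminaries and the main technical inputs}\label{sec:prelim}

\subsection{Test polynomials}
Define polynomials $P_m$ of degree $m$ by
\begin{equation}\label{eq:P}
\sum_{m\ge1}P_m(z)u^m=-u\partial_u\log\big(1-z\varphi(u)\big),\qquad \varphi(u)=u\Big(\frac{k+1}{k+u}\Big)^{k+1}.
\end{equation}
Note that $P_1(Z)=A/k$. Lagrange inversion in the variable $y=\varphi(u)$ gives
\begin{equation}\label{eq:inv}
z^q=\sum_{m=1}^qc_{q,m}P_m(z),\qquad c_{q,m}=[u^{q-m}]\Big(\frac{k+u}{k+1}\Big)^{(k+1)q}.
\end{equation}
Thus $c_{q,m}$ is the probability that a binomial variable with mean $q$ and variance $qk/(k+1)$ equals $q-m$. For $k=1$ this is the random walk expansion of a monomial in Chebyshev polynomials, as in \cite{Ca}.

Fix a smooth $\zeta:\mathbb R\to[0,1]$ that equals $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$. For $M\ge10$ put
\[
T_{q,M}(z)=\sum_{m\ge1}\zeta\Big(\frac m{M\sqrt q}\Big)c_{q,m}P_m(z).
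\]

\begin{lem}\label{lem:trunc}
For all $k,q\ge1$ and $m\ge0$,
\begin{equation}\label{eq:c}
0\le c_{q,m}\lesssim q^{-1/2}e^{-m^2/4q}.
\end{equation}
There is an absolute constant $q_0$ such that, for $k\ge2$, $M\ge10$ and $K\ge1$,
\begin{align}
|z^q-T_{q,M}(z)|&\lesssim e^{-cM^2}\frac{z}{(1+q(1-z))^2},&&0\le z\le1,\label{eq:T1}\\
|z^q-T_{q,M}(z)|&\le C_Ke^{-cM^2},&&1\le z\le1+K/q,\quad q\ge q_0K,\label{eq:T2}\\
T_{q,M}(z)&\gtrsim\exp\big(\sqrt{q\log z}\big),&&z\ge1,\quad q\ge q_0.\label{eq:T3}
\end{align}
\end{lem}

\subsection{Cumulant estimates}

\begin{prop}\label{prop:exp}
Fix $r\ge1$. For positive integers $\bm=(m_1,\dots,m_r)$ we have
\begin{equation}\label{eq:dec}
\kappa\big(\Tr P_{m_1}(Z),\dots,\Tr P_{m_r}(Z)\big)=\mathbf 1_{r=1}\tau_{m_1}+\sum_{\chi\ge0}\kappa^0_\chi(\bm)+\kappa^1(\bm),\qquad \tau_m=N[u^m]\frac{u(1-u)}{k+u}.
\end{equation}
The numbers $\kappa_\chi^0(\bm)$ are nonnegative and depend on $w$ only through $k$. The numbers $\kappa^1(\bm)$ are nonnegative and vanish if $L=0$. For every integer $p\ge1$,
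\begin{equation}\label{eq:k0}
\sum_{\bm\in[p]^r}\kappa^0_\chi(\bm)\le C^{\chi+1}p^r\Big(\frac{kp}N+\frac{kp^3}{N(\chi+1)^2}\Big)^\chi .
\end{equation}
If moreover $kp(L+1)\le cN$, then
\begin{equation}\label{eq:k1}
\sum_{\bm\in[p]^r}\kappa^1(\bm)\le CLp^{r-2}\exp\big(C\sqrt{kp^3/N}\big).
\end{equation}
Finally, $\Var\Tr A\ge R(w)$, and
\begin{equation}\label{eq:tree}
\sum_mc_{q,m}\tau_m=\frac{Nc_{q,0}}{kq+1}\lesssim(Q/q)^{3/2}.
\end{equation}
\end{prop}

We record three consequences. First,
\begin{equation}\label{eq:tau}
|\tau_m|\lesssim Q^{3/2}2^{-m}\qquad\text{if }k\ge2.
\end{equation}
Second, put $\kappa^0=\sum_\chi\kappa_\chi^0$. Since $\sum_{\chi\ge0}(\gamma/(\chi+1)^2)^\chi\le e^{C\sqrt\gamma}$, we have
\begin{equation}\label{eq:k0sum}
\sum_{\bm\in[p]^r}\kappa^0(\bm)\lesssim p^r\exp\big(C\sqrt{kp^3/N}\big)\qquad\text{if }kp\le cN.
\end{equation}
Third, suppose that $q_i\asymp q\lesssim Q$ for all $i$. Only $m_i\le q_i$ occur in \eqref{eq:inv}, and $kQ/N\to0$. Hence \eqref{eq:c} and \eqref{eq:k0sum} give, for $j\ge1$,
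\begin{equation}\label{eq:shell}
\sum_{(j-1)\sqrt q<\max_im_i\le j\sqrt q}\kappa^0(\bm)\prod_ic_{q_i,m_i}\lesssim j^re^{-cj^2+Cj^{3/2}}.
\end{equation}
In particular,
\begin{equation}\label{eq:L0}
\E\Tr Z^q\lesssim(Q/q)^{3/2},\qquad\Var\Tr Z^q\lesssim1\qquad\text{if }L=0\text{ and }q\lesssim Q.
\end{equation}

For a nonnegative $g\in C_c((0,\infty))$ define
\[
S_N(g)=\frac1Q\sum_qg(q/Q)\Tr Z^q,\qquad S_N^M(g)=\frac1Q\sum_qg(q/Q)\Tr T_{q,M}(Z).
\]

\begin{prop}\label{prop:ind}
If $L=0$, then $\kappa(S_N(g_1),\dots,S_N(g_r))$ converges to a finite limit that depends only on $\beta$ and $g_1,\dots,g_r$.
\end{prop}

For $\beta=1$, Proposition \ref{prop:ind} is an averaged form of the comparison in \cite[Theorem 1.1]{LZ}. We include a short proof for both symmetry classes.

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:opt}}\label{sec:proofs}

Theorem \ref{thm:main} is known for $k=1$, and the hypotheses of Theorem \ref{thm:opt} force $k\to\infty$. We may therefore assume $k\ge2$.

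\subsection{An a priori estimate}

\begin{lem}\label{lem:apriori}
Suppose that $L\lesssim Q$. Then, for all $q\ge1$,
\begin{equation}\label{eq:apriori}
\E\sum_{z_i\le1}\frac{z_i}{(1+q(1-z_i))^2}\lesssim1+(Q/q)^{3/2},\qquad
\E\sum_{z_i>1}\exp\big(c\sqrt{Q\log z_i}\big)\lesssim1.
\end{equation}
\end{lem}

\begin{proof}
Let $M$ be a large constant, to be chosen below. Since $kQ^{3/2}\asymp N$, there is $t_0=t_0(M)\in(0,1)$ such that $p=\lceil2M\sqrt q\rceil$ satisfies $kp(L+1)\le cN$ for all $q\le t_0Q$. For these $q$, Proposition \ref{prop:exp} together with \eqref{eq:c}, \eqref{eq:tau} and \eqref{eq:k0sum} gives
\begin{equation}\label{eq:ET}
\E\Tr T_{q,M}(Z)\le C(Q/q)^{3/2}+C_M(1+L/q)\le C_M(Q/q)^{3/2}.
\end{equation}
The case $q=1$ shows that $\E\Tr Z\le C_MQ^{3/2}$. Set
\[
\Gamma=\max_{q\le t_0Q}\,(q/Q)^{3/2}\,\E\sum_{z_i\le1}z_i^q .
\]
For $0\le z\le1$ we have the elementary bounds
\begin{equation}\label{eq:elem}
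z^q\lesssim\frac z{(1+q(1-z))^2}\lesssim\frac1{q^2}\sum_{q'\le q}q'z^{q'} .
\end{equation}
So for $q\le t_0Q$ the first expectation in \eqref{eq:apriori} is at most $C\Gamma(Q/q)^{3/2}$. By \eqref{eq:T1}, \eqref{eq:T3} and \eqref{eq:ET}, for $q_0\le q\le t_0Q$,
\begin{equation}\label{eq:self}
\E\sum_{z_i\le1}z_i^q+c\,\E\sum_{z_i>1}\exp\big(\sqrt{q\log z_i}\big)\le\big(C_M+Ce^{-cM^2}\Gamma\big)(Q/q)^{3/2}.
\end{equation}
For $q<q_0$ we bound the first sum by $\Tr Z$. This gives $\Gamma\le C_M+Ce^{-cM^2}\Gamma$, so $\Gamma\lesssim1$ if $M$ is large enough. The first estimate follows for $q\le t_0Q$, and for larger $q$ by monotonicity. The second one is \eqref{eq:self} with $q=\lfloor t_0Q\rfloor$.
\end{proof}

Let $\Xi_N=\sum_i\delta_{\xi_i}$. By Lemma \ref{lem:apriori}, $\xi_1$ is tight from above and $\Xi_N([-K,\infty))$ is tight for every $K$. For $q\asymp Q$ we also have
\[
\E\sum_{\xi_i<-K}z_i^q\le e^{-cK}\,\E\sum_{z_i\le1}z_i^{\lfloor q/2\rfloor}\lesssim e^{-cK}.
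\]
Moreover, $(1+\xi/Q)^{\lfloor tQ\rfloor}\to e^{t\xi}$ locally uniformly. Consequently, if $\Xi_N\to\Xi$ vaguely in distribution along a subsequence, then jointly in distribution
\begin{equation}\label{eq:conv}
\Tr Z^{\lfloor tQ\rfloor}\to\int e^{t\xi}\,\Xi(\dd\xi),\qquad S_N(g)\to\int g(t)\int e^{t\xi}\,\Xi(\dd\xi)\,\dd t .
\end{equation}
For $k=1$ the same holds by \eqref{eq:L0}. Finally, \eqref{eq:T1}, \eqref{eq:T2} and Lemma \ref{lem:apriori} imply, for $q\ge q_0K$,
\begin{equation}\label{eq:rem}
\E\Big[\big|\Tr Z^q-\Tr T_{q,M}(Z)\big|\,\mathbf 1(z_1\le1+K/q)\Big]\le C_Ke^{-cM^2}\big(1+(Q/q)^{3/2}\big).
\end{equation}

\subsection{Proof of Theorem \ref{thm:main}}
Fix finitely many test functions $g_i$. We compare a joint cumulant of the $S_N^M(g_i)$ for the word $w$ with the same cumulant of the $S_N(g_i)$ for the word $12\cdots k$. We treat the three terms of \eqref{eq:dec} in turn.
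\begin{itemize}
\item By \eqref{eq:tau}, the contributions of $\tau$ differ by $O(Q^{3/2}e^{-c\sqrt Q})$.
\item The numbers $\kappa^0$ are the same for both words. By \eqref{eq:shell}, their contributions differ by $O(e^{-cM^2})$.
\item The term $\kappa^1$ occurs only for $w$, and only with $m_i\le p$, where $p\asymp M\sqrt Q$. For fixed $M$ we have $kp(L+1)/N\asymp M(L+1)/Q\to0$. By \eqref{eq:c} and \eqref{eq:k1}, its contribution is at most $C_ML/Q=o(1)$.
\end{itemize}
Let $M=M_N\to\infty$ sufficiently slowly. Then all joint cumulants of the $S_N^{M_N}(g_i)$ converge to the limits of Proposition \ref{prop:ind}, and hence all joint moments converge. By \eqref{eq:rem} and the tightness of $\xi_1$ from above, $S_N(g_i)-S_N^{M_N}(g_i)\to0$ in probability.

Let $\Xi$ be a subsequential limit of $\Xi_N$. By \eqref{eq:conv} and uniform integrability, the numbers
\[
\E\prod_{i=1}^r\int g_i(t)\int e^{t\xi}\,\Xi(\dd\xi)\,\dd t
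\]
equal these limiting moments. Proposition \ref{prop:ind} with $k=1$ shows that the Airy$_\beta$ process gives the same numbers. The Laplace transforms of the $r$-th moment measures of the two processes are therefore finite and equal almost everywhere on $(0,\infty)^r$. By convexity they are finite and equal everywhere there, so the moment measures coincide.

The number of Airy$_\beta$ points in a half-line $[-K,\infty)$ has finite exponential moments. For $\beta=2$ this follows from the determinantal structure. For $\beta=1$ it then follows from \cite{FR}: the even-indexed points in the union of independent GOE spectra of sizes $n$ and $n+1$ form a GUE spectrum of size $n$. Hence the Airy$_\beta$ process is determined by its moment measures, and $\Xi$ has its law. Since $\xi_1$ is tight from above, the largest points converge jointly. \qed

\subsection{Proof of Theorem \ref{thm:opt}}
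Let $t>0$ be small, and put $q=\lfloor tQ\rfloor$ and $M=C_1\sqrt{\log(1/t)}$ with a large constant $C_1$. We first let $N\to\infty$ and then $t\to0$. The constants below do not depend on $t$.

Let $U=\Tr T_{q,M}(Z)$. For $r=2$ all terms of \eqref{eq:dec} are nonnegative, and $c_{q,1}\asymp q^{-1/2}$ by Stirling's formula. Hence
\[
\Var U\ge c_{q,1}^2\Var\Tr P_1(Z)\gtrsim\frac{R(w)}{qk^2}\gtrsim\frac1t .
\]
Since $M\sqrt t\to0$, the bounds \eqref{eq:k1} and \eqref{eq:k0sum} apply with $p=\lceil2M\sqrt q\rceil$. For $r=2,4$ they show that the $r$-th cumulant of $U$ is $O(M^r+M^{r-2}/t)$. Thus $\Var U\asymp t^{-1}$ and $\E|U-\E U|^4\lesssim t^{-2}$. If $U'$ is an independent copy of $U$, the Paley--Zygmund inequality gives
\begin{equation}\label{eq:PZ}
\P\big(|U-U'|\ge ct^{-1/2}\big)\ge c .
\end{equation}
By Lemma \ref{lem:apriori}, $\P(z_1>1+1/q)\lesssim e^{-c/\sqrt t}$. If $C_1$ is large, the right side of \eqref{eq:rem} with $K=1$ is at most one. So for small $t$, \eqref{eq:PZ} also holds for $\Tr Z^q$ in place of $U$.

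Suppose now that a sequence $\alpha_N$ as in the statement exists. It is bounded above, because $\xi_1$ is tight from above. Along a subsequence, $\alpha_N\to\alpha\in[-\infty,\infty)$. By \eqref{eq:conv},
\[
\Tr Z^q\to e^{t\alpha}\sum_ie^{t\fa_i}
\]
in distribution, the limit being zero if $\alpha=-\infty$. By \eqref{eq:L0} for $k=1$ and Fatou's lemma, the variance of this limit stays bounded as $t\to0$. This contradicts \eqref{eq:PZ} for $\Tr Z^q$. \qed

\section{Proof of Proposition \ref{prop:exp}}\label{sec:exp}

\subsection{Expansion into cores}
Write $\Tr A^q$ as a sum over indices placed at the corners of an oriented $2kq$-gon. Starting from a root corner, give the corners the \emph{heights} $0,1,\dots,k,k-1,\dots,1$, repeated $q$ times. A side between heights $h-1$ and $h$ has \emph{level} $h$. It carries the entry of $X_{w_h}$ whose row index is at its lower end and whose column index is at its upper end. The entry is conjugated if the side is traversed downwards.

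By Wick's formula,
\[
\kappa(\Tr A^{q_1},\dots,\Tr A^{q_r})=\sum N^{-\chi},
\]
where the sum runs over connected gluings of $r$ polygons. Sides with the same letter are glued in pairs, lower end to lower end. For $\beta=2$, an upward side must be glued to a downward side. The result is a ribbon graph, possibly non-orientable, and $\chi$ is its number of edges minus its number of vertices. Heights belong to corners, and the corners at one vertex may have different heights.

A half-edge \emph{points up} if its vertex is the lower end of the edge, and \emph{points down} otherwise. A corner is \emph{straight} if its two half-edges point in different directions, and \emph{turning} otherwise. A turning corner is a \emph{peak} if both point down and a \emph{valley} if both point up.

If $\chi\ge0$, we repeatedly remove vertices of degree one. What remains, after forgetting the roots, is a \emph{core}. This is a connected ribbon graph with $r$ labelled oriented faces and all degrees at least two, with the following additional structure. Every edge has a lower and an upper end, and every corner has a height in $\{0,\dots,k\}$. Along each side of an edge, the height increases by one from the lower to the upper end. The two sides of an edge carry the same letter, and for $\beta=2$ they are traversed in opposite directions.

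The part removed at a corner of the core is a segment of a polygon together with a non-crossing pairing of its upward and downward sides. Such a pairing joins only sides of equal level, so the letters impose no constraint on it. Give weight $x$ to each period of the polygon, by attaching this weight to the corners of height $k$. Let $B(x)$ count the non-crossing pairings of a whole number of periods. By rotation, $B$ does not depend on the starting position. At a core corner of height $\eta$, the possible removed parts have generating function
\begin{equation}\label{eq:forest}
B\quad\text{(straight)},\qquad xB^{k-\eta+1}\quad\text{(peak)},\qquad B^{\eta+1}\quad\text{(valley)}.
\end{equation}
Indeed, a peak segment at height $k$ gives $xB$. In a peak segment at height $\eta<k$, the first side and its partner enclose a peak segment at height $\eta+1$, and are followed by a whole number of periods. So lowering $\eta$ by one costs a factor $B$. Valleys are treated in the same way. Continuing the recursion for peaks to $\eta=0$ gives
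\[b:=B-1=xB^{k+1}.
\]

Consider a face of the core with $s$ straight and $t$ turning corners. Peaks and valleys alternate, and the sum of the peak heights minus the sum of the valley heights is $(s+t)/2$. The product of the weights \eqref{eq:forest} around the face is therefore
\begin{equation}\label{eq:face}
B^{s/2}b^{t/2}.
\end{equation}
Both $s$ and $t$ are even.

We now set $b=u/k$, so that $\lambda_kx=\varphi(u)$, with a separate variable $u_i$ for each face. A polygon with $q$ periods has $q$ possible roots. Hence the terms with $\chi\ge0$ in the joint cumulant of the formal series $-\Tr\log(1-\varphi(u_i)Z)$ form a sum over cores. A core is weighted by $N^{-\chi}$ and by the product of \eqref{eq:face} over its faces, divided by the number of its automorphisms.

Apply $\prod_iu_i\partial_{u_i}$, as in \eqref{eq:P}. This marks one corner in each face, and automorphisms act freely on such markings. We obtain
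\begin{equation}\label{eq:gf}
\sum_{\bm}\kappa\big(\Tr P_{m_1}(Z),\dots,\Tr P_{m_r}(Z)\big)\prod_iu_i^{m_i}
=\mathbf 1_{r=1}N\frac{u_1(1-u_1)}{k+u_1}+\sum_{\text{marked cores}}N^{-\chi}\,\mathrm{wt}.
\end{equation}
The weight $\mathrm{wt}$ is a product over corners. With $b_i=u_i/k$ and $B_i=1+b_i$, a corner in face $i$ contributes as follows:
\begin{equation}\label{eq:rules}
\begin{array}{c|cc}
&\text{straight}&\text{turning}\\\hline
\text{weight}&\sqrt{B_i}&\sqrt{b_i}\\
\text{extra factor if marked}&b_i/(2B_i)&1/2
\end{array}
\end{equation}
The first term of \eqref{eq:gf} comes from the trees, for which $\chi=-1$; it equals $Nb\,u\varphi'/\varphi$. The number of trees contributing to $\E\Tr A^q$ is $[x^q]B=\binom{(k+1)q}q/(kq+1)$. This proves \eqref{eq:tree}.

Each $\mathrm{wt}$ is a polynomial with nonnegative coefficients. It is divisible by $\prod_iu_i^{t_i/2}$, where $t_i$ is the number of turning corners in face $i$. Call an edge \emph{shifted} if its two sides have different levels. We let $\kappa_\chi^0$ collect the cores with a given $\chi$ and no shifted edge, and $\kappa^1$ all other cores. The letters impose no constraint on an unshifted edge, and shifted edges require a repeated letter. This proves \eqref{eq:dec} and the qualitative statements following it.

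Next suppose that $w_I=w_J$, and take two polygons with $q=1$. Glue the upward sides with levels in $I$ of the first polygon to the downward sides with levels in $J$ of the second, in order of level. Do the same with the directions exchanged. Pair each remaining side with the other side of the same level in its own polygon. The core is a cycle, so $\chi=0$. Different pairs $(I,J)$ give different gluings, and therefore $\Var\Tr A\ge R(w)$.

\subsection{Schemes and chains}\label{sec:chains}
In a marked core, suppress all unmarked vertices of degree two and forget the heights and directions. The resulting marked ribbon graph is its \emph{scheme}. Each edge of the scheme stands for a \emph{chain} of core edges.

Let $D_v$ be the degree of a vertex $v$ of the scheme plus the number of marks at $v$. Then $D_v\ge3$, and the number of edges of the scheme is
\begin{equation}\label{eq:edges}
3\chi+r-\sum_v(D_v-3).
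\end{equation}
Put $n=\chi+1$. The number of schemes with a given $\chi$ is at most
\begin{equation}\label{eq:count}
C^nn^\chi.
\end{equation}
To see this, cut the $n$ edges outside a spanning tree. This leaves a plane tree of size $O(n)$. There are at most $(2n)^n$ ways to pair the cut ends. Twists, face labels, orientations and marks add a factor $C^n$.

The difference $d$ between the heights on the two sides of a chain is constant along the chain. We call it the \emph{shift}. The level $h$ on one side stays in a maximal interval on which $w_h=w_{h+d}$. This interval has length $k$ if $d=0$, and length at most $L$ otherwise.

Number the levels of this interval by $1,\dots,H$. The chain is then a walk on the states $(h,\pm)$, which record the level and the direction of the current edge. If all $u_i$ are equal, the steps and their weights are
\[
(h,\pm)\to(h\pm1,\pm)\quad\text{with weight }B,\qquad(h,\pm)\to(h,\mp)\quad\text{with weight }b .
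\]
Let $G(a,a')$ be the total weight of the walks from $a$ to $a'$, including the walk with no steps. Write $\bar a$ for the state $a$ with its sign reversed, and put
\[
\psi(h,+)=b(H+1-h),\qquad\psi(h,-)=bh .
\]

\begin{lem}\label{lem:chain}
Let $b>0$, $B=1+b$ and $\delta=1-Hb>0$. Then
\[
G(a,a')\le\frac1\delta,\qquad\Big|G(a,a')-\frac{\psi(a)\psi(\bar a')}{B\delta}\Big|\le2 .
\]
The walks from $a$ to $a'$ that change sign at least once have total weight at most $3Hb/\delta$.
\end{lem}

Take $u_i=1-\sigma$ for all $i$. Given the heights and directions at its ends, an unshifted chain then has total weight at most $1/\sigma$. A shifted chain has total weight at most $1/\theta$, and at most $CL/k$ if it is forced to turn.

\subsection{The contribution of one scheme}
Only cores with at most $2p$ turning corners in each face contribute to coefficients with $\bm\in[p]^r$. We call them \emph{admissible}. A monotone stretch of a face has length at most $k$, so an admissible core has at most $rkp$ edges. Set
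\[
\sigma=\frac n{2\max(n,p)},\qquad\Lambda=\max\Big(1,\frac{kp}{\max(n,p)}\Big)\le k .
\]

\begin{lem}\label{lem:scheme}
Fix a scheme, the directions of its half-edges, and its set of shifted edges. Let $\ell$ be the cycle rank of the subgraph of shifted edges. At $u_1=\dots=u_r=1-\sigma$, the admissible marked cores with these data satisfy
\begin{equation}\label{eq:scheme}
\sum\mathrm{wt}\le C^n\Lambda^\chi L^\ell\sigma^{-3\chi-r+2\ell}.
\end{equation}
If such cores exist and there is a shifted edge, then $\ell\ge1$.
\end{lem}

\begin{proof}
We may assume that such cores exist.

\emph{Step 1: clusters.} A \emph{cluster} is a connected component of the graph formed by all vertices of the scheme and its shifted edges. It is \emph{trivial} if it has no edges. The \emph{legs} of a cluster are the marks and the unshifted half-edges at its vertices. For a cluster $\mathcal C$, let $v_{\mathcal C}$ be the number of vertices, $\ell_{\mathcal C}$ the cycle rank, $j_{\mathcal C}$ the number of legs, and $o_{\mathcal C}$ the number of vertices with odd $D_v$. A nontrivial cluster is itself a ribbon graph, and we let $f_{\mathcal C}$ be the number of its boundary components.

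Around a vertex, the height changes exactly when we cross a shifted half-edge. Thus a trivial cluster has a single height, and each corner of a nontrivial cluster has a well-defined height. Also, no vertex has exactly one shifted half-edge. So $\ell_{\mathcal C}\ge1$ for every nontrivial cluster, which proves the last assertion.

A boundary component of a cluster either meets an unshifted half-edge or is a face of the scheme, in which case it contains a mark. Together with Euler's formula, this gives
\begin{equation}\label{eq:f}
1\le f_{\mathcal C}\le\min(j_{\mathcal C},\ell_{\mathcal C}+1).
\end{equation}
If $\ell_{\mathcal C}=1$, the cluster is a cycle, and its shift is constant along the cycle. On a M\"obius band the shift would equal its own negative. So the cluster is an annulus and $j_{\mathcal C}\ge f_{\mathcal C}=2$. A trivial cluster has $j_{\mathcal C}=D_v\ge3$. In all cases, therefore,
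\begin{equation}\label{eq:three}
\ell_{\mathcal C}+j_{\mathcal C}\ge3 .
\end{equation}
Finally, $\sum_{v\in\mathcal C}(D_v-2)=2(\ell_{\mathcal C}-1)+j_{\mathcal C}$. Each summand is at least one, and at least two if $D_v$ is even. Hence
\begin{equation}\label{eq:v}
j_{\mathcal C}\equiv o_{\mathcal C}\pmod 2,\qquad v_{\mathcal C}\le\ell_{\mathcal C}-1+\frac{j_{\mathcal C}+o_{\mathcal C}}2 .
\end{equation}

\emph{Step 2: counting heights.} In a nontrivial cluster, the total height increment along a chain is the same on its two sides. These are linear equations for the corner heights. Their solution space has dimension at most $v_{\mathcal C}+\ell_{\mathcal C}$. Indeed, the heights are determined by one height at each vertex and by the shifts. The signed shifts sum to zero at every vertex, so the shifts outside a spanning tree determine the others.

The heights are also determined by one height on each boundary component together with the increments along the edges. Among these linear functionals we choose a basis of the dual of the solution space. It consists of some number $f'\le f_{\mathcal C}$ of heights and at most $v_{\mathcal C}+\ell_{\mathcal C}-f'$ increments. In a trivial cluster we choose its single height. Let $F$ and $F'$ be the total numbers of chosen heights and increments. Both are $O(n)$.

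We use the inequality $\binom{K+i}i\le C^n(1+K/n)^i$, valid for $i\lesssim n$. The chosen heights can take at most $(k+1)^F$ values. In an admissible core, the heights along a face, read from its mark, form a subsequence of $2p+2$ monotone stretches of $0,1,\dots,k,k-1,\dots$. So $i$ chosen heights in one face can also take at most $\binom{(2p+2)k+i}i$ values. Using the first bound for $n\le p$ and the second for $n>p$, we find at most $C^n\Lambda^F$ possibilities for the chosen heights.

Each chosen increment has modulus at most $L$, and the sum of their moduli is at most $rkp$. With $L'=\min(L,\Lambda)$, the number of possibilities for the increments is therefore at most
\[
\min\Big\{(2L+1)^{F'},\,2^{F'}\binom{rkp+F'}{F'}\Big\}\le C^n(L')^{F'} .
\]
If there is a nontrivial cluster, then $1\le L'\le\Lambda$. Up to an overall factor $C^n$, the number of height assignments on the scheme is thus bounded by a product over clusters. A trivial cluster contributes $\Lambda$, and a nontrivial one contributes
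\begin{equation}\label{eq:heights}
\Lambda^{f_{\mathcal C}}(L')^{v_{\mathcal C}+\ell_{\mathcal C}-f_{\mathcal C}}.
\end{equation}

\emph{Step 3: the weight of a cluster.} Suppose that a vertex $v$ has $t$ turning corners, $l'$ marks on turning corners and $l''$ marks on straight corners. By \eqref{eq:rules}, its weight is at most $C^{D_v}k^{-t/2-l''}$. The number of straight corners at $v$ is even, so the nonnegative integer $t-l'+l''$ has the parity of $D_v$. With $l_v=l'+l''$, the weight of $v$ is therefore at most
\begin{equation}\label{eq:vertex}
C^{D_v}k^{-(l_v+\mathbf 1(D_v\text{ odd}))/2}.
\end{equation}
Here we may replace $k$ by $\Lambda$. We set aside the factors $\Lambda^{-l_v/2}$, whose product is $\Lambda^{-r/2}$. We claim that each cluster then contributes, apart from constants, at most
\begin{equation}\label{eq:cluster}
\Lambda^{j_{\mathcal C}/2-1}(\Lambda L)^{\ell_{\mathcal C}} .
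\end{equation}
For a trivial cluster this follows from $D_v\ge3$. For a nontrivial cluster we drop the subscripts. By \eqref{eq:heights}, \eqref{eq:vertex} and \eqref{eq:v}, its contribution is at most
\[
\Lambda^{f-o/2}(L')^{v+\ell-f}\le\Lambda^{j/2-1}(\Lambda L')^\ell\Big(\frac\Lambda{L'}\Big)^{f+1-\ell-(j+o)/2}.
\]
The integer $(j+o)/2$ is at least $\lceil f/2\rceil$, so the last exponent is at most $\lfloor f/2\rfloor+1-\ell$. By \eqref{eq:f} this is nonpositive if $f=1$ or $f\ge3$. If $f=2$, the exponent is positive only for $\ell=1$, $j=2$ and $o=0$.

In this remaining case, \eqref{eq:v} shows that the cluster is an annulus with one vertex. The increment along its only chain is zero, so the chain must turn. This gives an extra factor $CL/k$, and the contribution is at most $C\Lambda^2L/k\le C\Lambda L$. The claim follows.

\emph{Step 4: conclusion.} Let $E_0$ be the number of unshifted edges and $V_0$ the number of clusters. Then
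\[
\sum_{\mathcal C}j_{\mathcal C}=2E_0+r,\qquad\sum_{\mathcal C}\ell_{\mathcal C}=\ell,\qquad\chi=E_0+\ell-V_0 .
\]
So the product of the factors \eqref{eq:cluster} with $\Lambda^{-r/2}$ is $\Lambda^\chi L^\ell$. The chains contribute at most $C^n\sigma^{-E_0}$. By \eqref{eq:three},
\[
3\chi+r-2\ell-E_0=\sum_{\mathcal C}(\ell_{\mathcal C}+j_{\mathcal C}-3)\ge0 .
\]
This proves \eqref{eq:scheme}.
\end{proof}

\subsection{Summation over schemes}
For a polynomial with nonnegative coefficients, the sum of the coefficients with $\bm\in[p]^r$ is at most $(1-\sigma)^{-rp}\le C^n$ times its value at $u_i=1-\sigma$. For each scheme there are at most $C^n$ choices of directions and shifted edges. If admissible cores exist, then $n\le rkp+1$, and so $n\Lambda\lesssim kp\sigma$. By \eqref{eq:count} and Lemma \ref{lem:scheme}, the cores with given $\chi$ and $\ell$ contribute at most
\begin{equation}\label{eq:total}
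C^n\Big(\frac{kp}N\Big)^\chi L^\ell\sigma^{-2\chi-r+2\ell}.
\end{equation}
Note that
\[
\frac1{2p}\le\sigma\le\frac np,\qquad\frac{kp}{N\sigma^2}\le\frac{4kp}N+\frac{4kp^3}{Nn^2}.
\]
For $\ell=0$ this gives \eqref{eq:k0}.

For $\ell\ge1$, put $a=n-\ell$. The whole scheme has cycle rank $n$, so $a\ge0$; also $n\ge a+1$. Then \eqref{eq:total} is at most
\[
C^{a+\ell}Lp^{r-2}\Big(\frac{kpL}N\Big)^{\ell-1}\Big(\frac{kp}N+\frac{kp^3}{N(a+1)^2}\Big)^a .
\]
If $kp(L+1)\le cN$, the sum over $\ell\ge1$ and $a\ge0$ gives \eqref{eq:k1}. \qed

\section{Proof of Proposition \ref{prop:ind}}\label{sec:ind}

By \eqref{eq:tree} and Stirling's formula, the contribution of trees to $\E\Tr Z^{\lfloor tQ\rfloor}$ tends to $(4\pi t^3)^{-1/2}$, locally uniformly in $t>0$.

For the other terms, we repeat the estimate \eqref{eq:shell} using \eqref{eq:k0}. The cores with a given $\chi$ contribute at most
\[
\sum_{j\ge1}C^{\chi+1}j^re^{-cj^2}\Big(\frac{kQ}N+\frac{j^3}{(\chi+1)^2}\Big)^\chi
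\]
to $\kappa(S_N(g_1),\dots,S_N(g_r))$. For large $N$ this is dominated by a fixed summable sequence in $\chi$. It therefore suffices to treat one scheme.

Let $\nu(q_1,\dots,q_r)\ge0$ be the contribution of this scheme to $\kappa(\Tr Z^{q_1},\dots,\Tr Z^{q_r})$, obtained through \eqref{eq:inv}. We show that, for all $s_1,\dots,s_r>0$,
\begin{equation}\label{eq:lap}
Q^{-r}\sum_{q_1,\dots,q_r}\nu(q_1,\dots,q_r)\,e^{-\sum_is_iq_i/Q}
\end{equation}
converges to a limit that does not depend on the sequence $k=k(N)$. By the continuity theorem for Laplace transforms, the measures with mass $Q^{-r}\nu$ at $(q_1,\dots,q_r)/Q$ then converge vaguely. This proves the proposition, since the set of schemes depends only on $r$, $\chi$ and $\beta$.

Define $u_i=1-\sigma_i\in(0,1)$ by $\varphi(u_i)=e^{-s_i/Q}$. Put
\[
B_*=1+\frac1k,\qquad\omega=\sqrt{2B_*/Q},\qquad\text{so that}\qquad N\omega^3=2kB_* .
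\]
From $u\varphi'/\varphi=(1-u)/(1+u/k)$ we get $\sigma_i=(1+o(1))\omega\sqrt{s_i}$. The same identity and \eqref{eq:P} show that \eqref{eq:lap} equals
\begin{equation}\label{eq:lap2}
Q^{-r}N^{-\chi}\prod_i\frac{B_i}{\sigma_i}\sum\mathrm{wt},
\end{equation}
where the sum is over all marked cores with the given scheme.

All edges are unshifted, so each vertex has a single height. By \eqref{eq:vertex}, the weight of a vertex of degree $d$, summed over its height and directions, is $O(k^{(d-2)/2})$. Each chain contributes $O(1/\omega)$. By \eqref{eq:edges}, the expression \eqref{eq:lap2} is thus $O(\omega)$ unless $D_v=3$ for all $v$. In that case the scheme has $3\chi+r$ edges, $2\chi$ unmarked vertices of degree three, and $r$ vertices of degree two with one mark each.

On a chain between faces $i$ and $j$, the step weights are $\sqrt{B_iB_j}$ and $\sqrt{b_ib_j}$. Since
\[
\sqrt{b_ib_j}\le\sqrt{B_iB_j}-1\le\frac{b_i+b_j}2,
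\]
its total weight lies between the values of $G$ for $b=\sqrt{b_ib_j}$ and for $b=(b_i+b_j)/2$. Both choices have $1-kb=(\sigma_i+\sigma_j)/2+O(\omega^2)$. By Lemma \ref{lem:chain}, the chain has weight
\[
\frac{2\big(\psi\psi'+o(1)\big)}{B_*\omega(\sqrt{s_i}+\sqrt{s_j})},
\]
uniformly in the data at its ends. Here an end at height $\eta$ has $\psi=\pi_\eta:=\eta/k$ if its half-edge points down, and $\psi=1-\pi_\eta$ if it points up.

The sums over heights and directions now factorize over the vertices. We may replace $b_i$ by $1/k$ and $B_i$ by $B_*$ in \eqref{eq:rules}. A vertex of degree three gives
\[
\frac1{\sqrt k}\sum_{\eta=0}^k\Big[\frac{\pi_\eta^3+(1-\pi_\eta)^3}k+3B_*\pi_\eta(1-\pi_\eta)\Big]
=\frac1{\sqrt k}\sum_{\eta=0}^k\Big[\frac1k+3\pi_\eta(1-\pi_\eta)\Big]=\frac{\sqrt k\,B_*^2}2 .
\]
A marked vertex gives
\[
\frac1{2k}\sum_{\eta=0}^k\big[\pi_\eta^2+2\pi_\eta(1-\pi_\eta)+(1-\pi_\eta)^2\big]=\frac{B_*}2 .
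\]
The factors in \eqref{eq:lap2} that do not involve the $s_i$ multiply to
\[
Q^{-r}N^{-\chi}\Big(\frac{kB_*^4}4\Big)^\chi\Big(\frac{B_*^2}{2\omega}\Big)^r\Big(\frac2{B_*\omega}\Big)^{3\chi+r}
=\Big(\frac{2kB_*}{N\omega^3}\Big)^\chi\Big(\frac{B_*}{Q\omega^2}\Big)^r=2^{-r}.
\]
Writing $i(e),j(e)$ for the faces on the two sides of an edge $e$, we conclude that \eqref{eq:lap} tends to
\[
\prod_{i=1}^r\frac1{2\sqrt{s_i}}\,\prod_e\frac1{\sqrt{s_{i(e)}}+\sqrt{s_{j(e)}}}.
\]
This weight, familiar from \cite{Ok}, does not depend on $k$. \qed

\appendix
\section{Deterministic estimates}\label{app}

\subsection{Proof of Lemma \ref{lem:trunc}}
Let $u=e^{-\eta+\ii\vartheta}$ with $0\le\eta\le1$ and $|\vartheta|\le\pi$. Since $|k+u|^2=(k+e^{-\eta})^2-2ke^{-\eta}(1-\cos\vartheta)$, we have
\[
|\varphi(u)|^{-1}\le\exp\big(\eta+e^{-\eta}-1-c\vartheta^2\big)\le\exp\big(\eta^2/2-c\vartheta^2\big).
\]
Let $\nabla$ be the forward difference in $m$. For $0\le m\le q$ and $0\le J\le4$, we integrate over the circle $\eta=m/q$ and find
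\begin{equation}\label{eq:diff}
|\nabla^Jc_{q,m}|=\Big|\frac1{2\pi\ii}\oint\varphi(u)^{-q}(u-1)^Ju^{m-1}\,\dd u\Big|\lesssim q^{-(J+1)/2}e^{-m^2/4q}.
\end{equation}
For $m>q$ the left side vanishes. This proves \eqref{eq:c}.

Now let $k\ge2$. We include $k=\infty$ by setting $\varphi(u)=ue^{1-u}$. The functions $\varphi$ then form a compact family of analytic functions on a neighborhood of $|u|\le3/2$.

The function $u\varphi'/\varphi=(1-u)/(1+u/k)$ has positive real part on the closed unit disc, except at $u=1$. So $\arg\varphi$ increases strictly, by $2\pi$ in total, along each circle $|u|=\rho\le1$. Hence $\varphi$ takes positive values in the closed disc only on $(0,1]$, where it increases from $0$ to $1$. Also $\varphi'(1)=0$ and $\varphi''(1)=-k/(k+1)$. In the closed disc, the equation $z\varphi(u)=1$ therefore has no root for $0\le z<1$, the double root $1$ for $z=1$, and one simple root $u_-\in(0,1)$ for $z>1$. For $z$ slightly larger than $1$, the double root splits into two real roots.

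We compute $P_m(z)$ from \eqref{eq:P} by Cauchy's formula and move the contour slightly beyond the unit circle. By Rouch\'e's theorem and compactness in $(k,z)$, where $z\in[0,\infty]$, finitely many radii suffice. This gives, uniformly in $k$ and $z$,
\begin{equation}\label{eq:roots}
P_m(z)=\sum_{u\in\mathcal U(z)}u^{-m}+O\big(\min(z,1)e^{-cm}\big).
\end{equation}
Here $\mathcal U(z)$ consists of at most two roots of $z\varphi(u)=1$ in $|u|\le3/2$, counted with multiplicity, with the following properties.
\begin{itemize}
\item It is empty for $z\le1/2$.
\item For $z\le1$, its elements satisfy $|u|\ge1$ and $|u-1|^2\gtrsim|\varphi(u)-1|\ge1-z$.
\item For $z\ge1$, it consists of $u_-\in(0,1]$ and possibly one further root in $[1,3/2]$.
\end{itemize}

Put $a_m=\big(1-\zeta(m/(M\sqrt q))\big)c_{q,m}$, and extend this sequence by zero to $m\le0$. Then $z^q-T_{q,M}(z)=\sum_ma_mP_m(z)$. The differences $\nabla^Ja_m$ with $J\le4$ vanish for $m\le M\sqrt q/2$. By \eqref{eq:diff},
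\[
\sum_m|\nabla^Ja_m|\lesssim q^{-J/2}e^{-cM^2}.
\]
For $|u|\ge1$, summation by parts gives
\[
\Big|\sum_ma_mu^{-m}\Big|\lesssim e^{-cM^2}\min\big(1,q^{-2}|u-1|^{-4}\big).
\]
For $z\le1$, the error term of \eqref{eq:roots} contributes $O(ze^{-cM^2}e^{-c\sqrt q})$. This proves \eqref{eq:T1}.

For $z\ge1$, write $u_-=e^{-\eta}$. Then
\[
\log z=\int_0^\eta\frac{1-e^{-v}}{1+e^{-v}/k}\,\dd v,\qquad\text{so}\qquad\min(\eta^2,1)\lesssim\log z\le\frac{\eta^2}2 .
\]
If $z\le1+K/q$ and $q\ge q_0K$, it follows that $|P_m(z)|\lesssim\exp(Cm\sqrt{K/q})$. Together with \eqref{eq:c}, this proves \eqref{eq:T2}.

Finally, \eqref{eq:roots} gives $P_m(z)\ge e^{\eta m}-Ce^{-cm}$ for $z\ge1$. Hence
\[
T_{q,M}(z)\ge e^{\eta\sqrt q}\sum_{\sqrt q\le m\le10\sqrt q}c_{q,m}-Cq^{-1/2}.
\]
For large $q$, the central limit theorem for the binomial law bounds the sum from below, uniformly in $k$. This proves \eqref{eq:T3}. \qed

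\subsection{Proof of Lemma \ref{lem:chain}}
Let $W$ be the matrix of step weights, so that
\[
(WF)(h,\pm)=BF(h\pm1,\pm)+bF(h,\mp),\qquad F(0,-)=F(H+1,+)=0 .
\]
Let $\psi_+$ and $\psi_-$ be obtained from $\psi$ by adding $\delta$ on the states with sign $+$ and $-$, respectively. On the $2H$ states, both take values in $(0,1]$.

Direct substitution shows that both functions solve $F(h,\pm)=BF(h\pm1,\pm)+bF(h,\mp)$ for all integers $h$. Moreover, $\psi_+(0,-)=0$, $\psi_-(H+1,+)=0$, and
\[
\psi_+(h,+)\psi_-(h,-)-\psi_+(h,-)\psi_-(h,+)=B\delta .
\]
Let $a$ have level $h$ and $a'$ have level $h'$. These identities show that
\[
F(a)=\frac1{B\delta}\begin{cases}\psi_+(a)\psi_-(\bar a'),&h<h'\ \text{or}\ a=(h',+),\\ \psi_-(a)\psi_+(\bar a'),&h>h'\ \text{or}\ a=(h',-),\end{cases}
\]
solves $F=\mathbf 1_{a'}+WF$. Since $F>0$ and $W$ is nonnegative and irreducible, the spectral radius of $W$ is less than one. Hence $F=G(\cdot,a')$.

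The first two estimates now follow from $\psi\le\psi_\pm\le\psi+\delta\le1$. For the last one, we decompose a walk at its first change of sign. This gives the bound $HB^Hb/\delta\le3Hb/\delta$. \qed

\end{document}
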